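\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{A Lax formulation of degenerate generalized $q$-Garnier systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suzuki gave a Lax form for a birational representation of an extended affine Weyl group of type $A_{mn-1}^{(1)}\times A_{m-1}^{(1)}\times A_{m-1}^{(1)}$.
We prove that it passes to every degeneration in which the variables are rescaled by powers of a small parameter, and in particular to every sequence of confluences in the quiver.
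Each degeneration subdivides a Newton triangle, and each cell carries an irreducible Lax form whose size is the lattice width of the cell.
The case $(m,n)=(2,3)$ confirms an expectation of Matsugashita, Suzuki and Tsuchimi.
\end{abstract}

\section{Introduction}

The Garnier system \cite{G} extends the sixth Painlev\'e equation to several independent variables.
Sakai found its $q$-analogue \cite{Sak}, and Nagao and Yamada added further directions of time evolution \cite{NY}.
Okubo and Suzuki obtained these evolutions from cluster mutations and placed them in a birational representation of $\widetilde{W}(A_{mn-1}^{(1)}\times A_{m-1}^{(1)}\times A_{m-1}^{(1)})$ \cite{OS1,OS2}.
Suzuki then gave a Lax form with $mn\times mn$ matrices for the whole group \cite{Suz}.

Less is known about degenerations.
For equations of second order, Murata degenerated the Lax pairs case by case \cite{Mur}, and the degenerations were described by confluences of quiver vertices in \cite{BGM,OS2}.
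Matsugashita, Suzuki and Tsuchimi applied confluences to the case $(m,n)=(2,3)$ and obtained one quiver with $11$ vertices and five with $10$ vertices.
They expect that these degenerations lift to the Lax form, and leave this open \cite[Remark 1.1]{MST}.
The difficulty is that an element with a limit is usually a product of generators without one, and that the size of the linear system can drop.

Here we prove the lifting for all $(m,n)$ and all substitutions $\varphi_{j,i}\to\ep^{\ell_{j,i}}\varphi_{j,i}$ that fix $q$.
The Lax form of \cite{Suz}, which is our input, is the case $\ell=0$.
\begin{itemize}
\item
Every $\ell$ subdivides a triangle $\Delta$. For each cell the linear system has an irreducible limit, and the Lax matrix of every group element has an invertible limit (Theorem \ref{Thm:main}).
The elements that act on the degenerate system itself form a subgroup of finite index (Proposition \ref{Prop:finite}).
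\item
For a family of confluences realizing all polygons with the same interior lattice points as $\Delta$, we determine this subgroup exactly.
It contains all translations, there is a Lax form of size $m$ when $n\geq2$, and the compatibility condition is equivalent to the degenerate transformation (Theorem \ref{Thm:order}).
\end{itemize}

We use several known ideas.
The linear system is read as the Kasteleyn operator of a hexagonal dimer model, as in \cite{GK,FM,ILP,GR} for $q=1$ and in \cite{Sem} for $q\neq1$.
Subgraphs of optimal matchings are attached to the cells of a subdivision in \cite{BB}.
The passage to the limit adapts the classical Brauer--Nesbitt argument on reductions of lattices.

Section \ref{Sec:Bir} recalls the representation and defines its limits.
Section \ref{Sec:Lax} constructs their Lax forms, and Section \ref{Sec:Order} treats the confluences that preserve the order.
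Section \ref{Sec:Example} gives explicit matrices, including the linear systems for the six quivers of \cite{MST}.

\section{Birational representation}\label{Sec:Bir}

Fix $m\geq2$ and $n\geq1$ with $N=mn\geq3$.
Let $F=\C(\varphi_{j,i}\mid j\in\Z_N,\ i\in\Z_m)$ and $q=\prod_{j,i}\varphi_{j,i}$.
The \emph{parameters} are
\[
	\alpha_j=\prod_i\varphi_{j,i},\qquad
	\beta_i=\prod_j\varphi_{j,i},\qquad
	\beta'_i=\prod_j\varphi_{j,i+j}.
\]
Put $P_{j,i}=\sum_{p=0}^{m-1}\prod_{l=0}^{p-1}\varphi_{j,i+l}$ and $Q_{j,i}=\sum_{p=0}^{N-1}\prod_{l=0}^{p-1}\varphi_{j+l,i}$, and define
\begin{gather*}
	\frac{r_j(\varphi_{j-1,i})}{\varphi_{j-1,i}}=\frac{\varphi_{j,i+1}P_{j,i+2}}{P_{j,i+1}},\quad
	r_j(\varphi_{j,i})=\frac{P_{j,i}}{\varphi_{j,i+1}P_{j,i+2}},\quad
	\frac{r_j(\varphi_{j+1,i})}{\varphi_{j+1,i}}=\frac{\varphi_{j,i}P_{j,i+1}}{P_{j,i}},\\
	\frac{s_i(\varphi_{j,i-1})}{\varphi_{j,i-1}}=\frac{\varphi_{j+1,i}Q_{j+2,i}}{Q_{j+1,i}},\quad
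	s_i(\varphi_{j,i})=\frac{Q_{j,i}}{\varphi_{j+1,i}Q_{j+2,i}},\quad
	\frac{s_i(\varphi_{j,i+1})}{\varphi_{j,i+1}}=\frac{\varphi_{j,i}Q_{j+1,i}}{Q_{j,i}}.
\end{gather*}
The other variables are fixed.
For $m=2$, the variable $\varphi_{j,i-1}=\varphi_{j,i+1}$ receives both factors.
Define $s'_i$ in the same way as $s_i$, using the variables $\varphi'_{j,i}=\varphi_{-j,i-j}$.
Finally let $\pi_1(\varphi_{j,i})=\varphi_{j+1,i+1}$ and $\pi_2(\varphi_{j,i})=\varphi_{j,i+1}$.

\begin{fact}[{\cite{MOT,OS2}, \cite[\S2]{Suz}}]
These automorphisms of $F$ generate an extended affine Weyl group $\Gamma$ of type $A_{N-1}^{(1)}\times A_{m-1}^{(1)}\times A_{m-1}^{(1)}$, with simple reflections $r_j,s_i,s'_i$ and with $s'_i\pi_2=\pi_2s'_{i-1}$.
The group $\Gamma$ fixes $q$ and sends each parameter to a Laurent monomial in the parameters.
\end{fact}

A \emph{translation} is an element of $\Gamma$ that multiplies every parameter by a power of $q$.
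We write $F_1$ for the function field of the subtorus $q=1$.

A \emph{degeneration} is an integer vector $\ell=(\ell_{j,i})$ with $\sum\ell_{j,i}=0$.
For a nonzero $f$ in $F$ or $F_1$, define $\ord_\ell f$ and $\ini_\ell f\neq0$ by
\[
	f(\ep^\ell\varphi)=\ep^{\ord_\ell f}\bigl(\ini_\ell f+O(\ep)\bigr).
\]
For $\gamma\in\Gamma$ we set
\[
	\ell^\gamma_{j,i}=\ord_\ell\gamma(\varphi_{j,i}),\qquad
	\gamma_\ell(\varphi_{j,i})=\ini_\ell\gamma(\varphi_{j,i}).
\]

\begin{lem}\label{Lem:limit}
The vector $\ell^\gamma$ is a degeneration, and $\gamma_\ell$ defines automorphisms of $F$ and $F_1$ that fix $q$.
For every nonzero $f$ in either field,
\begin{equation}\label{Eq:ord}
	\ord_\ell\gamma(f)=\ord_{\ell^\gamma}f,\qquad
	\ini_\ell\gamma(f)=\gamma_\ell(\ini_{\ell^\gamma}f).
\end{equation}
In particular $\ell^{\gamma\gamma'}=(\ell^\gamma)^{\gamma'}$ and $(\gamma\gamma')_\ell=\gamma_\ell\,\gamma'_{\ell^\gamma}$.
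\end{lem}

\begin{proof}
Since $\gamma(q)=q$, we have $\sum\ell^\gamma_{j,i}=0$ and $\prod\gamma_\ell(\varphi_{j,i})=q$.
Moreover
\[
	\gamma(f)(\ep^\ell\varphi)=f\bigl(\ep^{\ell^\gamma}(\gamma_\ell\varphi+O(\ep))\bigr).
\]
Hence \eqref{Eq:ord} holds whenever the numerator and denominator of $\ini_{\ell^\gamma}f$ do not vanish identically at $\gamma_\ell\varphi$.
Each $\gamma(\varphi_{j,i})$ is a ratio of polynomials with positive coefficients, and so is its initial term.
Thus \eqref{Eq:ord} holds for all such ratios $f$.
Taking $f=\gamma^{-1}(\varphi_{j,i})$ shows that the $\gamma_\ell(\varphi_{j,i})$ generate $F$, and likewise $F_1$.
So $\gamma_\ell$ is an automorphism, and \eqref{Eq:ord} holds for every $f$.
\end{proof}

We say that $\gamma$ \emph{survives} $\ell$ if $\ell^\gamma=\ell$.
These elements form a subgroup $\Gamma_\ell$, and $\gamma\mapsto\gamma_\ell$ is a birational representation of $\Gamma_\ell$.
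This is the degenerate system.

The quiver behind $\Gamma$ has vertex set $\Z_N\times\Z_m$.
Its set $E$ of arrows consists of
\begin{gather*}
	a_{j,i}:(j-1,i+j-1)\to(j,i+j-1),\qquad
	b_{j,i}:(j,i+j-1)\to(j,i+j),\\
	c_{j,i}:(j,i+j)\to(j-1,i+j-1).
\end{gather*}
For $m=2$ the arrows of type $b$ form $2$-cycles, which we keep.
For $k\in\Z^E$, let $\partial k$ be the degeneration whose value at a vertex is the sum of $k$ over outgoing arrows minus its sum over incoming arrows.

The \emph{confluence} along an arrow $e$ \cite{BGM,OS2,MST} is the degeneration $\partial e$, followed by gluing the ends of $e$ and multiplying their variables.
Consider successive confluences along $S=\{e_1,\dots,e_d\}$.
For a given $\gamma$, the iterated limit is $\gamma_\ell$ with $\ell=\sum_pk_p\,\partial e_p$ and $k_1\gg\dots\gg k_d>0$.
We say that $\gamma$ survives the sequence if it survives all such $\ell$.
In that case $\gamma_\ell(\varphi_{j,i})$ is homogeneous of the same degree as $\varphi_{j,i}$ for each grading $\partial e_p$.
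Hence $\gamma_\ell$ acts on the subfield $F_S$ generated by the variables of the glued quiver.

\section{Lax form}\label{Sec:Lax}

Let $\mathcal{A}=F\langle\zeta^{\pm1},T^{\pm1}\rangle$ with $T\zeta=q\zeta T$.
To each arrow $e$ we attach a weight $w_e$, denoted by the name of the arrow.
For $1\leq j\leq N$ and $0\leq i\leq m-1$ the weights are
\begin{equation}\label{Eq:weights}
	a_{j,i}=\prod_{l=1}^{j-1}\varphi_{l,i+j-1},\qquad
	b_{j,i}=1\ \ (j<N),\qquad
	b_{N,i}=\prod_{l=i}^{m-2}\beta_l^{-1},\qquad
	c_{j,i}=1.
\end{equation}
Consider the $mN$ equations
\begin{equation}\label{Eq:K}
	a_{j,i}\psi_{j,i}+b_{j,i}\psi_{j+1,i}-c_{j,i}\psi_{j,i+1}=0,\qquad
	\psi_{N+1,i}=\zeta\psi_{1,i},\quad\psi_{j,m}=T\psi_{j,0}.
\end{equation}
We abbreviate them to $K\psi=0$, where $K=K(\varphi;\zeta,T)$.
Let $\mathcal{M}(K)$ be the left $\mathcal{A}$-module with generators $\psi_{j,i}$ and these relations.
Eliminating the unknowns with $i\geq1$ leaves $T\Psi=M\Psi$ for $\Psi={}^t(\psi_{1,0},\dots,\psi_{N,0})$.
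Here $M=M(\varphi;\zeta)$ is the $N\times N$ matrix of \cite[\S3]{Suz}.

\begin{fact}[{\cite[Theorems 3.1 and 3.3]{Suz}}]\label{Fact:Lax}
Let $\gamma$ be one of $r_j$, $s_i$, $s'_0,\dots,s'_{m-2}$, $\pi_1$.
There are Laurent monomials $u,v$ in the parameters and a matrix $G\in GL_N(F[\zeta^{\pm1}])$ such that
\begin{equation}\label{Eq:Lax}
	M(\gamma\varphi;u\zeta)\,G(\zeta)=v\,G(q\zeta)\,M(\varphi;\zeta).
\end{equation}
\end{fact}

In \cite{Suz} one has $u=\gamma(\zeta)/\zeta$, and $v$ appears as a scalar factor $\zeta^{\log_qv}$ of the Lax matrix.

\begin{lem}\label{Lem:module}
For every $\gamma\in\Gamma$ there are Laurent monomials $u,v$ in the parameters and an isomorphism
\[
	g:\mathcal{M}\bigl(K(\gamma\varphi;u\zeta,vT)\bigr)\longrightarrow\mathcal{M}\bigl(K(\varphi;\zeta,T)\bigr).
\]
In particular \eqref{Eq:Lax} holds with some $G\in GL_N(F(\zeta))$.
\end{lem}

\begin{proof}
For the elements of Fact \ref{Fact:Lax}, take $\Psi\mapsto G\Psi$.
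For $\pi_2$, take $u=\beta_{m-1}$, $v=1$ and $\psi_{j,i}\mapsto\psi_{j,i+1}$.
These elements generate $\Gamma$.
The assertion is stable under inverses and products, with $u_{\gamma\gamma'}=u_\gamma\,\gamma(u_{\gamma'})$ and similarly for $v$.
Extending scalars to $F(\zeta)$ gives the last statement.
\end{proof}

We regard $E$ also as the edge set of a hexagonal graph on a torus.
An edge $e$ joins the equation $e^\circ$ to the unknown $e^\bullet$, and contributes the entry $\pm w_e\zeta^{\mu_e}T^{\nu_e}$ to $K$.
The faces of this graph are the vertices of the quiver.
By \eqref{Eq:weights},
\begin{equation}\label{Eq:face}
	\varphi_{j,i+j-1}=\frac{a_{j+1,i-1}\,b_{j,i}\,c_{j,i-1}}{a_{j,i}\,b_{j,i-1}\,c_{j+1,i-1}},
\end{equation}
except that the right side is multiplied by $q$ when $(j,i)=(N,0)$.
The cochains $\mu$ and $\nu$ form a basis of the first cohomology of the torus.
Therefore two families of weights with the same ratios \eqref{Eq:face} differ by rescaling the equations, the unknowns, $\zeta$ and $T$.
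In particular, at $q=1$ the weights \eqref{Eq:weights} are independent variables up to such rescalings.

The determinant
\[
	D=\det K|_{q=1}=\pm\det(T-M)|_{q=1}=\sum_{\mu,\nu}H_{\mu,\nu}\,\zeta^\mu T^\nu
\]
is a sum over perfect matchings, and by the last observation no terms cancel.
We call the exponent $(\mu,\nu)$ the \emph{class} of a matching.
Counting unknowns with fixed $j$, and then with fixed $i$, shows that a matching of class $(\mu,\nu)$ has $N\mu$ edges of type $b$ and $m\nu$ edges of type $c$.
So the Newton polygon of $D$ is the triangle $\Delta$ with vertices $(0,0)$, $(m,0)$, $(0,N)$.
These correspond to the three matchings consisting of all edges of type $a$, $b$, $c$ respectively.

A \emph{lift} of $\ell$ is a vector $k\in\Z^E$ with $\partial k=\ell$.
By \eqref{Eq:face}, the lifts are exactly the vectors
\begin{equation}\label{Eq:lift}
	k_e=\ord_\ell w_e+\sigma\mu_e+\tau\nu_e+p(e^\circ)+p(e^\bullet)
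\end{equation}
with integers $\sigma,\tau$ and an integer function $p$.
We call $(\sigma,\tau)$ the \emph{slope} of $k$.
A lift is \emph{reduced} if $k\geq0$ and $k$ vanishes on some perfect matching.
Egerv\'ary's theorem \cite[Chapter 17]{Sch} says that any integer edge costs on a bipartite graph with a perfect matching can be brought to this form by adding $p(e^\circ)+p(e^\bullet)$.
Thus reduced lifts exist for every slope.

For a reduced lift $k$, let $K_k$ be obtained from $K$ by setting $w_e=0$ whenever $k_e>0$.
Let $D_k=\det K_k|_{q=1}$, and let $\Delta_k$ be its Newton polygon.
Let $h_k(\mu,\nu)$ be the least sum of $k$ over a matching of class $(\mu,\nu)$.
Then
\begin{equation}\label{Eq:h}
	h_k(\mu,\nu)=\ord_\ell H_{\mu,\nu}+\sigma\mu+\tau\nu+\mathrm{const},\qquad\min h_k=0,
\end{equation}
and $\Delta_k$ is the convex hull of the zeros of $h_k$.
Hence $\Delta_k$ is a face of the regular subdivision of $\Delta$ defined by the heights $\ord_\ell H_{\mu,\nu}$.
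We call the two-dimensional faces \emph{cells}.
A cell determines its slope.
After $\ell$ is replaced by a positive multiple, which changes neither $\Gamma_\ell$ nor $\gamma_\ell$, every cell is some $\Delta_k$.

Choose monomials $X,Y$ in $\zeta,T$ whose exponents form a basis of $\Z^2$.
Then $YX=\bar qXY$ with $\bar q=q^{\pm1}$.
Let $\mathcal{N}_k$ be the module over $F(X)[Y^{\pm1}]$ defined by $K_k\psi=0$.
Let $d_k$ be the width of $\Delta_k$ measured by the degree in $Y$.
Its minimum over all choices of $(X,Y)$ is the lattice width of $\Delta_k$.

\begin{lem}\label{Lem:simple}
Suppose that $\Delta_k$ is a cell.
\begin{enumerate}
\item $D_k$ is irreducible in $F_1[\zeta^{\pm1},T^{\pm1}]$.
\item $K_k$ is injective on row vectors, and $\mathcal{N}_k$ is a simple module of dimension $d_k$ over $F(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may take the weights to be independent variables.
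By Gauss's lemma, it suffices to exclude a factorization $D_k=D'D''$ in $\C[w][\zeta^{\pm1},T^{\pm1}]$ in which neither Newton polygon is a point.
At each vertex of the graph, $D_k$ is homogeneous of degree one in the adjacent weights.
So the vertices split into two sets, and the terms of $D'$ and $D''$ are matchings of the first and second set respectively.
Since $\Delta_k$ is two-dimensional, there are two terms of $D'$ and two terms of $D''$ whose differences of exponents are not parallel.
The corresponding differences of matchings are disjoint cycles on the torus with nonzero intersection number.
This is impossible.

(2) Let $\mathcal{O}_1\subset F(X)$ be the valuation ring of the divisor $q=1$, with residue field $F_1(X)$.
Let $\mathcal{L}_1$ be the $\mathcal{O}_1[Y^{\pm1}]$-module defined by $K_k\psi=0$.
Since $D_k\neq0$, the matrix $K_k$ is injective modulo $q-1$.
Hence it is injective, and $\mathcal{L}_1$ is torsion free over $\mathcal{O}_1$.

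We show that $\mathcal{L}_1$ is finitely generated over $\mathcal{O}_1$.
Apply Egerv\'ary's theorem to the $Y$-degrees of the edges of $K_k$.
After the equations and unknowns are multiplied by powers of $Y$, all entries have degree at most $0$, with equality on a matching.
The matrix of terms of degree $0$ is invertible over $\mathcal{O}_1$, because its determinant at $q=1$ is the top coefficient of $D_k$.
So high powers of $Y$ applied to the unknowns can be expressed by lower ones.
The same argument with $Y^{-1}$ treats low powers, and finitely many elements $Y^l\psi_{j,i}$ span $\mathcal{L}_1$.

Thus $\mathcal{L}_1$ is free of finite rank.
Its reduction at $q=1$ is presented over the principal ideal domain $F_1(X)[Y^{\pm1}]$ by a matrix with determinant $D_k$.
By (1) and Gauss's lemma, this reduction is simple of dimension $d_k$.
A proper nonzero submodule of $\mathcal{N}_k$ would meet $\mathcal{L}_1$ in a saturated submodule, whose reduction would be proper and nonzero.
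\end{proof}

In a basis of $\mathcal{N}_k$, the equation $K_k\psi=0$ therefore becomes an irreducible system
\begin{equation}\label{Eq:Mk}
	\Psi(\bar qX)=M_k(\varphi;X)\,\Psi(X),\qquad M_k\in GL_{d_k}(F(X)).
\end{equation}

\begin{lem}\label{Lem:transport}
Let $k$ be a reduced lift of $\ell$ with slope $(\sigma,\tau)$, and let $\gamma,u,v$ be as in Lemma \ref{Lem:module}.
Let $k'$ be a reduced lift of $\ell^\gamma$ with slope $(\sigma+\ord_\ell u,\ \tau+\ord_\ell v)$.
Then $h_{k'}=h_k$, and so $\Delta_{k'}=\Delta_k$.
\end{lem}

\begin{proof}
Multiply $G$ in \eqref{Eq:Lax} by a power of $q-1$ so that it is regular and nonzero at $q=1$.
Then $M(\gamma\varphi;u\zeta)$ and $vM(\varphi;\zeta)$ have a common eigenvalue at $q=1$.
Their characteristic polynomials are irreducible by Lemma \ref{Lem:simple} with $k=0$, so they coincide.
This means $\gamma(H_{\mu,\nu})u^\mu v^\nu=v^NH_{\mu,\nu}$.
Now apply \eqref{Eq:ord} and \eqref{Eq:h}.
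\end{proof}

To take the limit, we substitute
\begin{equation}\label{Eq:subst}
	\varphi\to\ep^\ell\varphi,\qquad\zeta\to\ep^\sigma\zeta,\qquad T\to\ep^\tau T
\end{equation}
in both operators of Lemma \ref{Lem:module}.
We then rescale their equations and unknowns by the powers of $\ep$ given by the functions $p$ in \eqref{Eq:lift}, for $k$ and $k'$ respectively.
Denote the results by $K^\ep$ and $\widetilde{K}^\ep$, and the isomorphism obtained from $g$ by $g^\ep$.

\begin{thm}\label{Thm:main}
Let $\ell$ be any degeneration, $\Delta_k$ any cell, and $\gamma$ any element of $\Gamma$.
Take $k'$ as in Lemma \ref{Lem:transport}.
Then
\[
	K^\ep|_{\ep=0}=K_k(\varphi;\zeta,T),\qquad
	\widetilde{K}^\ep|_{\ep=0}=K_{k'}(\gamma_\ell\varphi;u\zeta,vT).
\]
For a suitable integer $\kappa$, the map $\ep^{-\kappa}g^\ep$ is regular at $\ep=0$, and its value there is an isomorphism $g_0$ between the $F(X)[Y^{\pm1}]$-modules of these two operators.
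Its matrix $G_k\in GL_{d_k}(F(X))$ satisfies
\begin{equation}\label{Eq:limitLax}
	M_{k'}(\gamma_\ell\varphi;u'X)\,G_k(X)=v'\,G_k(\bar qX)\,M_k(\varphi;X),
\end{equation}
where $(\zeta,T)\to(u\zeta,vT)$ acts as $(X,Y)\to(u'X,v'Y)$.
If $\gamma$ survives $\ell$, one can take $k'=k$.
Thus every cell gives a Lax form for the whole group $\Gamma_\ell$.
\end{thm}

\begin{proof}
The weight of $e$ in $K^\ep$ is $\ep^{k_e}w_e$.
By \eqref{Eq:ord} and the choice of slope for $k'$, its weight in $\widetilde{K}^\ep$ is
\[
	\ep^{k'_e}\bigl(\gamma_\ell(w_e)\,u^{\mu_e}v^{\nu_e}+O(\ep)\bigr).
\]
This proves the first assertion.

Let $\mathcal{O}=F(X)[\ep]_{(\ep)}$ and $\mathcal{D}=\mathcal{O}[Y^{\pm1}]$.
Since \eqref{Eq:subst} fixes $q$, it is a ring homomorphism $\mathcal{A}\to\mathcal{D}[\ep^{-1}]$.
Let $\mathcal{L}$ and $\widetilde{\mathcal{L}}$ be the $\mathcal{D}$-modules defined by $K^\ep$ and $\widetilde{K}^\ep$.
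They have no $\ep$-torsion.
Indeed, suppose $\ep y=xK^\ep$ for row vectors $x,y$ over $\mathcal{D}$.
Then $x|_{\ep=0}$ is killed by $K_k$, so $\ep$ divides $x$ by Lemma \ref{Lem:simple}.
The same argument applies to $\widetilde{\mathcal{L}}$, because $\Delta_{k'}$ is a cell and $\gamma_\ell$ is an automorphism.
By the same lemma, $\mathcal{L}/\ep\mathcal{L}$ and $\widetilde{\mathcal{L}}/\ep\widetilde{\mathcal{L}}$ are simple.

Now $g^\ep$ is an isomorphism $\widetilde{\mathcal{L}}[\ep^{-1}]\to\mathcal{L}[\ep^{-1}]$.
Both $\mathcal{L}$ and $\widetilde{\mathcal{L}}$ are finitely generated over $\mathcal{D}$, so for some $l\geq0$
\[
	\ep^{l}\mathcal{L}\subset g^\ep(\widetilde{\mathcal{L}})\subset\ep^{-l}\mathcal{L}.
\]
Since $\mathcal{L}\neq\ep\mathcal{L}$, there is a largest $\kappa$ with $g^\ep(\widetilde{\mathcal{L}})\subset\ep^\kappa\mathcal{L}$.
Then $\ep^{-\kappa}g^\ep$ induces a nonzero homomorphism
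\[
	g_0:\widetilde{\mathcal{L}}/\ep\widetilde{\mathcal{L}}\longrightarrow\mathcal{L}/\ep\mathcal{L}.
\]
It is an isomorphism because both modules are simple.
In the bases of \eqref{Eq:Mk}, the fact that $g_0$ commutes with $Y$ is \eqref{Eq:limitLax}.

If $\ell^\gamma=\ell$, then $k$ and $k'$ are lifts of $\ell$ with the same cell.
They have the same slope, so we may choose $k'=k$.
\end{proof}

\begin{cor}\label{Cor:confluence}
Consider a sequence of confluences along $S$, and set the weights of $S$ equal to zero in \eqref{Eq:K}.
If the resulting Newton polygon is two-dimensional, this linear system has a Lax matrix for every element that survives the sequence.
\end{cor}

\begin{proof}
A vector $k\geq0$ with support $S$ is a reduced lift of $\partial k$.
\end{proof}

If that polygon is not two-dimensional, Theorem \ref{Thm:main} still applies to the cells of $\partial k$.

\begin{rem}\label{Rem:explicit}
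In two cases the limit can be read off directly from matrices.

Suppose that $\Delta_k$ contains $(0,N)$ and meets the opposite side, and take $(X,Y)=(\zeta,T)$.
Then no edge of type $c$ is deleted, and $\det M$ stays nonzero.
So $\Psi$ is an $\mathcal{O}$-basis of $\mathcal{L}$.
The matrix $M_k$ is $M$ with the deleted weights set to zero, and $G_k$ is the leading coefficient in $\ep$ of the diagonally rescaled $G$.

Suppose instead that $\Delta_k$ contains $(m,0)$ and meets the opposite side, and take $(X,Y)=(T,\zeta)$.
The same holds for $\Phi={}^t(\psi_{1,0},\dots,\psi_{1,m-1})$ and the $m\times m$ system
\begin{equation}\label{Eq:small}
	\Phi(q^{-1}X)=L_N\cdots L_1\,\Phi(X),\qquad
	L_j=\diag(b_{j,i})^{-1}\bigl(\diag(c_{j,i})\,\Lambda-\diag(a_{j,i})\bigr).
\end{equation}
Here $\Lambda=\sum_{i=1}^{m-1}E_{i,i+1}+XE_{m,1}$ in terms of matrix units.
For $k=0$ this change of size is the duality of \cite{KNY}; see also \cite{P}.
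\end{rem}

We turn to the converse.
For an edge $e$ of $K_k$, let $D_{k,e}$ be the sum of the terms of $D_k$ whose matching contains $e$.
We call $k$ \emph{separating} if, for each equation, the $D_{k,e}$ of its remaining edges are linearly independent over $F_1$.

\begin{thm}\label{Thm:converse}
In Theorem \ref{Thm:main}, assume that $k'$ is separating, and put $\widetilde{\psi}_{j,i}=g_0(\psi_{j,i})$.
Consider the system $K_{k'}\widetilde{\psi}=0$ with unknown nonzero weights in $F$.
It follows from $K_k\psi=0$ if and only if these weights are $\gamma_\ell(w_e)u^{\mu_e}v^{\nu_e}$, up to a factor for each equation.
\end{thm}

\begin{proof}
Since $g_0$ is an isomorphism and $\gamma_\ell$ is an automorphism, it suffices to prove the following for separating $k$.
If $\theta_e\in\mathcal{N}_k$ are the terms of one equation of $K_k\psi=0$, then $\sum\theta_e=0$ is their only $F$-linear relation up to a factor.

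Suppose there is another relation $\sum\lambda_e\theta_e=0$.
We may assume that one $\lambda_e$ is $0$, another is $1$, and all are regular at $q=1$.
The relation holds in the torsion free module $\mathcal{L}_1$, hence also in its reduction at $q=1$.
Replace the given row of $K_k|_{q=1}$ by this relation and take the determinant.
We get $\sum\lambda_eD_{k,e}=yD_k$ with $y\in F_1(X)[Y^{\pm1}]$.
By Gauss's lemma $y$ is a Laurent polynomial, and comparing Newton polygons gives $y\in F_1$.
As $D_k=\sum D_{k,e}$, all $\lambda_e$ equal $y$ at $q=1$, a contradiction.
\end{proof}

The generators of $F_S$ are, by \eqref{Eq:face}, ratios of weights outside $S$ that do not depend on these factors or on $u,v$.
So for separating $k$ in Corollary \ref{Cor:confluence}, the compatibility condition is equivalent to the action of $\gamma_\ell$ on $F_S$.
As in \cite{Suz}, this is equivalence with the Lax matrix given.

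\begin{prop}\label{Prop:finite}
For every $\ell$, the subgroup $\Gamma_\ell$ has finite index in $\Gamma$.
\end{prop}

\begin{proof}
Fix a reduced lift $k$.
The values of $h_k$ at the vertices of $\Delta$ are the sums of $k$ over the edges of each type.
By Lemma \ref{Lem:transport}, each $\ell^\gamma$ has a lift $k'\in\Z_{\geq0}^E$ with the same three sums.
There are finitely many such $k'$, so the orbit of $\ell$ is finite.
\end{proof}

\begin{rem}
This finiteness is of the same kind as the periodicity of tropical integrable systems \cite{IT}.
Here it shows that every element has a positive power that survives $\ell$.
\end{rem}

\begin{rem}
Ishii and Ueda proved that one can delete edges from a consistent dimer model, keeping it consistent, so that its polygon becomes the convex hull of its lattice points other than a chosen vertex, provided this hull is two-dimensional \cite[Theorem 1.1]{IU}.
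Iterating from a large triangle $\Delta$, every two-dimensional convex lattice polygon occurs as a cell in Theorem \ref{Thm:main}.
\end{rem}

\section{Confluences preserving the order}\label{Sec:Order}

The generalized $q$-Garnier system has order $(m-1)(N-2)$, which is twice the number of interior lattice points of $\Delta$.
We now study confluences that keep all these points.

The edges of any two types form disjoint cycles, called \emph{zigzags}.
The $N$ zigzags of type $ac$ are given by fixing $j$.
The $m$ zigzags of type $ab$ are given by fixing $i$, and the $m$ zigzags of type $bc$ by fixing $i+j$ modulo $m$.
Two zigzags of different types share exactly one edge, except that those of types $ab$ and $bc$ share $n$ edges.

Name the vertices of $\Delta$ by $a,b,c$, according to their matchings.
A matching has its class on the side $xx'$ exactly when it omits the third type.
Such a matching chooses, on each zigzag of type $xx'$, either all edges of type $x$ or all edges of type $x'$.
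The corners $a$ and $c$ of $\Delta$ are unimodular, and so is $b$ when $n=1$.

Let $S=S_a\sqcup S_b\sqcup S_c\subset E$ be a set of edges, sorted by type, such that
\begin{enumerate}
\item[(A)] no zigzag contains elements of $S$ of two different types;
\item[(B)] each $S_x$ lies on a single zigzag, and $S_b$ is empty if $n\geq2$.
\end{enumerate}

\begin{thm}\label{Thm:order}
Let $k\in\Z_{\geq0}^E$ have support $S$, and put $\ell=\partial k$.
\begin{enumerate}
\item
The polygon $\Delta_k$ is a cell with the same interior lattice points as $\Delta$.
Every lattice polygon in $\Delta$ with these interior lattice points arises in this way.
\item
An element of $\Gamma$ survives $\ell$ if and only if it preserves $\ord_\ell$ of every parameter.
In particular, every translation survives.
\item
The lift $k$ is separating.
\end{enumerate}
Thus, for the confluences along $S$, the degenerate transformations are equivalent to the compatibility conditions of \eqref{Eq:K} with the weights of $S$ set to zero.
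For $n\geq2$ this system takes the $m\times m$ form \eqref{Eq:small}.
\end{thm}

\begin{proof}
(1) By (A), at least one choice remains on each zigzag, so $\Delta_k$ meets every side.
A side loses, at its end $x$, one lattice point for each zigzag of its type that meets $S_x$.
If $S_x$ has $l>0$ elements, then by (B) these numbers are $l$ and $1$ on the two sides at $x$.
In lattice coordinates at $x$, the part cut off is the triangle with vertices $(0,0),(l,0),(0,1)$.
All lattice points of this closed triangle lie on the boundary of $\Delta$.
This determines $\Delta_k$ and proves the first statement.

Conversely, let $\Delta'\subset\Delta$ have the same interior lattice points.
Its vertices lie on the boundary of $\Delta$.
It meets each side, since each side has an interior lattice point at lattice distance one.
If $n\geq2$ it contains $(m,0)$, since $(m-1,1)$ is interior.
At a unimodular corner outside $\Delta'$, a side of $\Delta'$ joins $(l,0)$ to $(0,l')$ in lattice coordinates.
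Since $(1,1)$ is interior, $l=1$ or $l'=1$.
For the two ends of each side, choose disjoint sets of zigzags of the required sizes.
Let $S_x$ consist of the edges shared by the zigzags chosen at $x$.
Then (A) and (B) hold, and $\Delta_k=\Delta'$.

(2) Necessity follows from \eqref{Eq:ord}.
Suppose that $\gamma$ preserves the orders of the parameters, and take $k'$ from Lemma \ref{Lem:transport}.
For a zigzag $Z$ of type $xx'$, let $k_x(Z)$ be the sum of $k$ over its edges of type $x$.
Put $\delta_k(Z)=k_x(Z)-k_{x'}(Z)$.

Multiplying \eqref{Eq:face} shows that the orders of $\alpha_j,\beta_i,\beta'_i$ are, up to sign, the differences of $\delta_k$ on consecutive zigzags of types $ac,bc,ab$ respectively.
So $\delta_{k'}-\delta_k$ is constant on the zigzags of each type.
Its sum over them vanishes, because $h_{k'}=h_k$ at the vertices of $\Delta$.
Hence $\delta_{k'}=\delta_k$.
Moreover $\Delta_{k'}=\Delta_k$ meets every side, so $\min(k_x(Z),k_{x'}(Z))=0$, and the same holds for $k'$.
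Therefore
\begin{equation}\label{Eq:margins}
	k'_x(Z)=k_x(Z)\qquad\text{for all }Z\text{ and }x.
\end{equation}
So far we have used only (A).
By (B) and \eqref{Eq:margins}, the part of $k'$ of type $x$ is supported on the same zigzag as $S_x$.
Its values there are determined by the sums over the crossing zigzags.
Thus $k'=k$ and $\ell^\gamma=\ell$.

(3) Suppose $\sum\lambda_eD_{k,e}=0$ for the remaining edges of one equation, and let $e$ be one of them, of type $x$.
By (B), one of the two zigzags through $e$, say $Z$ of type $xx'$, is disjoint from $S_x$.
Keep only the terms of the relation that lie on the side $xx'$.
This gives
\[
	(\lambda_eW\pm\lambda_{e'}W')\,\Pi=0.
\]
Here $e'$ is the edge of type $x'$ of the equation, and $W,W'$ are the products of the entries of types $x,x'$ on $Z$.
The second term is absent if $Z$ meets $S_{x'}$.
The factor $\Pi$ comes from the other zigzags of type $xx'$ and is nonzero by (A).
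Since $W\neq0$, and $W$ and $W'$ have different exponents in $(\zeta,T)$, we get $\lambda_e=0$.

The last assertions follow from Theorems \ref{Thm:main} and \ref{Thm:converse} and Remark \ref{Rem:explicit}.
\end{proof}

\section{Example}\label{Sec:Example}

We first compute the Lax matrix of a new simple reflection created by a confluence.
Take $S=\{a_{j,i}\}$ with $3\leq j\leq N-1$.
Then $\alpha_{j-1}$ has order $1$ and $\alpha_j$ has order $-1$.
By Theorem \ref{Thm:order}, neither $r_{j-1}$ nor $r_j$ survives, but $\gamma=r_{j-1}r_jr_{j-1}$ does.

Write the block of $M|_{\zeta=0}$ with indices $j-1,j,j+1$ as
\[
	B=\begin{pmatrix}t_1&\xi&\eta\\0&t_2&\xi'\\0&0&t_3\end{pmatrix}.
\]
The Lax matrix of $\gamma$ in \cite{Suz} is constant in $\zeta$, lower unitriangular in this block, and the identity elsewhere.
It conjugates $B$ to an upper triangular matrix with diagonal $(t_3,t_2,t_1)$.
Its third row is therefore a left eigenvector of $B$ for $t_1$, and its second row annihilates a right eigenvector for $t_3$.
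The confluence sets $a_{j,i}=0$, and so $t_2=0$.
Solving these two conditions, we find that the block of $G_k$ is
\[
	\begin{pmatrix}
	1&0&0\\[2pt]
	\dfrac{\xi'(t_1-t_3)}{\xi\xi'+t_3\eta}&1&0\\[10pt]
	\dfrac{t_1(t_1-t_3)}{\xi\xi'+t_1\eta}&\dfrac{\xi(t_1-t_3)}{\xi\xi'+t_1\eta}&1
	\end{pmatrix}.
\]
The denominators are nonzero sums of monomials with positive coefficients.

Now let $(m,n)=(2,3)$.
The variables of \cite{MST} are $y_{2j+i+1}=\varphi_{j,i}$ for $0\leq j\leq5$ and $i=0,1$, with the names of the two factors $A_1^{(1)}$ interchanged.
Their confluence $l\to l'$ is the confluence along the arrow from $l'$ to $l$.
System \eqref{Eq:small} reads
\begin{equation}\label{Eq:2x2}
	\Phi(q^{-1}X)=L_6\cdots L_1\,\Phi(X),\qquad
	L_j=\begin{pmatrix}-a_{j,0}/b_{j,0}&c_{j,0}/b_{j,0}\\X\,c_{j,1}/b_{j,1}&-a_{j,1}/b_{j,1}\end{pmatrix}.
\end{equation}
The table lists the quiver with $11$ vertices and the five quivers obtained from it in \cite[\S6]{MST}.
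\[
\begin{array}{|l|l|l|c|}\hline
\text{confluences}&S&\text{vertices of }\Delta_k&\text{interior points}\\\hline
12\to1&c_{6,0}&(0,0),(2,0),(1,3),(0,5)&2\\
12\to1,\ 4\to5&c_{6,0},\ c_{2,0}&(0,0),(2,0),(1,3),(0,4)&2\\
12\to1,\ 6\to4&c_{6,0},\ a_{2,0}&(1,0),(2,0),(1,3),(0,5),(0,1)&2\\
12\to1,\ 11\to2&c_{6,0},\ c_{6,1}&(0,0),(2,0),(0,5)&2\\
12\to1,\ 5\to8&c_{6,0},\ c_{3,0}&(0,0),(2,0),(0,4)&1\\
12\to1,\ 1\to11&c_{6,0},\ a_{6,1}&(1,0),(2,0),(1,3)&0\\\hline
\end{array}
\]
Every polygon is two-dimensional, so Corollary \ref{Cor:confluence} lifts all six degenerations to the Lax form.

The first four rows satisfy (A) and (B).
All translations survive, and setting the listed weights to zero in \eqref{Eq:2x2} gives their $2\times2$ linear systems.

In the fifth row only (A) holds.
Both zigzags of type $bc$ and two of type $ac$ meet $S$, which gives the stated polygon.
It is the triangle for $(m,n)=(2,2)$, that is, for the $q$-Painlev\'e VI equation.
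The linear system is again \eqref{Eq:2x2}.
If $k$ takes the values $(R,1)$ on $S$, equation \eqref{Eq:margins} leaves two possibilities for $k'$.
Hence the square of every translation survives.

In the last row $L_6$ has rank one, and $D_k$ is proportional to $\zeta^2-\zeta\operatorname{tr}(L_6\cdots L_1)$.
The trace has degree $3$ and a nonzero constant term.
So $\Delta_k$ is the whole part $\mu\geq1$ of $\Delta$, and all other cells lie in $0\leq\mu\leq1$.
Every cell has width one, and the Lax forms of Theorem \ref{Thm:main} are scalar.

\begin{rem}
When interior lattice points are lost, as in the last two rows, we do not claim that the gauge classes of the limit systems determine all degenerate variables.
The quiver reversals of \cite{MST} invert $q$, do not belong to $\Gamma$, and are not treated here.
\end{rem}

\end{document}
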